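\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Span}{Span}

\newcommand{\uTR}{\underline{\mathrm{TR}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PgcSp}{\mathrm{PgcSp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\QFin}{\mathrm{QFin}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Spq}{\Sp^{\Z}_{\mathrm{qfgen}}}
\newcommand{\Spa}{\Sp^{\Z}_{\mathrm{add}}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\tate}{\mathrm{t}}
\newcommand{\B}{\mathrm{B}}
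\newcommand{\LL}{\mathrm{L}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\infl}{\mathrm{infl}}
\newcommand{\res}{\mathrm{res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\setlist[enumerate]{leftmargin=2.5em, topsep=5pt, itemsep=4pt}

\title{Geometric fixed points of TR by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krause, McCandless and Nikolaus proved that TR identifies uniformly bounded below polygonic spectra with uniformly bounded below quasifinitely genuine $\Z$-spectra. In particular, $\THH(R,M)$ is the spectrum of geometric fixed points of $\TR(R,M)$ when $R$ and $M$ are connective. We give a short proof. Geometric fixed points are computed by a single \v{C}ech nerve, and TR commutes with its realization. The computation therefore takes place in polygonic spectra, where the \v{C}ech nerve splits in every degree but one.
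\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This note gives a short proof of the main theorem of Krause--McCandless--Nikolaus~\cite{KMN23}. That theorem equips TR with coefficients with Frobenius maps and infinite sums of Verschiebung maps, and recovers THH from this structure.

To state it, recall that a polygonic spectrum $X$ is a family of spectra $X_n$ with $C_n$-action, together with equivariant maps $X_n \to X_{pn}^{\tate C_p}$ for all primes $p$. One sets $\TR(X) = \map_{\PgcSp}(\Sph, X)$ and $(\sh_n X)_k = X_{nk}$. A quasifinitely genuine $\Z$-spectrum is a spectral Mackey functor which is also defined on the infinite $\Z$-sets $\coprod_i \Z/n_i$ with $n_i \to \infty$, and which takes these unions to products. This is the spectral form of Kaledin's Mackey profunctors~\cite{Kal14}. The geometric fixed points $E^{\Phi n\Z}$ of such an object $E$ form a polygonic spectrum $\LL E$.

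\subsection{Polygonic spectra and genuine spectra}
We prove the following statement, which is \cite[Proposition 5.2 and Theorem 5.4]{KMN23} (cf.\ Proposition~\ref{prop:adjoint} and Theorem~\ref{thm:main}).

\begin{maintheorem} \label{thm:A}
The functor $\LL : \Spq \to \PgcSp$ has a right adjoint $\uTR$, and
\[
	\uTR(X)^{n\Z} \simeq \TR(\sh_n X)
\]
for every polygonic spectrum $X$ and every $n \geq 1$. Both functors preserve connective objects, and they restrict to inverse equivalences between the uniformly bounded below objects.
\end{maintheorem}

Applying this to topological Hochschild homology gives \cite[Theorem C$'$]{KMN23} (cf.~\S\ref{sec:THH}).

\begin{maintheorem} \label{thm:B}
Let $R$ be an $\mathbb{E}_1$-ring and let $M$ be an $R$-bimodule. There is a quasifinitely genuine $\Z$-spectrum $\uTR(R,M)$ with
\[
	\uTR(R,M)^{n\Z} \simeq \TR(R, M^{\otimes_R n})
\]
for all $n \geq 1$. If $R$ and $M$ are connective, then also $\uTR(R,M)^{\Phi n\Z} \simeq \THH(R, M^{\otimes_R n})$.
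\end{maintheorem}

\subsection{Descent}
The substance of both theorems is the formula $\uTR(X)^{\Phi n\Z} \simeq X_n$. Let $U_\bullet$ be the \v{C}ech nerve of $\coprod_p \Z/pn \to \Z/n$. We write the value of $\uTR(X)$ on a $\Z$-set $S$ as TR of a polygonic spectrum $X\langle S\rangle$, which in degree $k$ is a sum of copies of $X_k$ indexed by $S^{k\Z}$. For connective $X$, the proof is then
\begin{align*}
	\uTR(X)^{\Phi n\Z}
	&\simeq \cofib\big( |\TR(X\langle U_\bullet\rangle)| \to \TR(X\langle \Z/n\rangle) \big) \\
	&\simeq \TR\big( \cofib( |X\langle U_\bullet\rangle| \to X\langle \Z/n\rangle ) \big)
	\simeq X_n.
\end{align*}
The first equivalence holds for every additive Mackey functor, and is checked on corepresentable ones. The second holds because TR preserves connectivity. The third holds because, in each degree $k \neq n$, we are realizing the \v{C}ech nerve of a surjection of finite sets.

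This replaces three parts of the proof in~\cite{KMN23}, which is the only earlier proof known to us.
\begin{enumerate}
	\item The formula for geometric fixed points is derived there from a tom Dieck splitting, Day convolution, a smashing localization, and a description of the image of inflation \cite[\S\S4.1--4.3]{KMN23}. We need none of these, and we form no infinite colimits in $\Spq$.
	\item The geometric fixed points of $\uTR(X)$ are computed there for $X$ concentrated in one degree by identifying transfer maps, and then for finitely many degrees by induction \cite[Lemma 5.5 and Proposition 5.6]{KMN23}. We treat all connective $X$ at once.
	\item The general case is reached there by commuting geometric fixed points with inverse limits \cite[\S4.4]{KMN23}. This step disappears.
\end{enumerate}

The other ingredients are not new, although we prove them. The plan of constructing $\uTR$ as a right adjoint and checking the counit is that of~\cite{KMN23}, with a $p$-typical precursor due to Antieau--Nikolaus~\cite{AN21}. So is the tower which shows that TR preserves connectivity. It rests on a form of the Tate orbit lemma of Nikolaus--Scholze~\cite{NS18}. Conservativity of $\LL$ is proved by Kaledin's swindle (cf.~\cite{Kal14} and \cite[Proposition 4.25]{KMN23}). The \v{C}ech nerve already occurs in \cite[Proposition 4.36]{KMN23}, where it is used for (2) and (3). Our contribution is to obtain the \v{C}ech formula directly from the definition and to move the realization inside TR.

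No result of~\cite{KMN23} is used in the proofs. We assume formal properties of lax equalizers, of the Tate construction, and of genuine spectra for finite cyclic groups, and we state these below. The Tate diagonal enters in \S\ref{sec:THH}, where it is needed to define $\TR(R,M)$.

\section{Polygonic spectra} \label{sec:polygonic}
In this section we recall the definition of TR and show that it commutes with geometric realizations of connective objects. Throughout, $p$ denotes a prime and $C_n = \Z/n$. If $m$ divides $n$, then $C_m \subseteq C_n$ is the subgroup of order $m$.

\subsection{Polygonic spectra and TR}
We use the following properties of the exact functor $(-)^{\tate C_p} : \Sp^{\B C_{pk}} \to \Sp^{\B C_k}$. Both the functor and the transformation $\can : (-)^{\h C_p} \to (-)^{\tate C_p}$ are lax symmetric monoidal, and the functor vanishes on objects whose $C_p$-action is induced \cite[\S I.3]{NS18}. Moreover, $Y^{\tate G} \simeq \varprojlim_j (\tau_{\leq j} Y)^{\tate G}$ for every finite group $G$ \cite[Lemma I.2.6]{NS18}.

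\begin{definition}
The $\infty$-category $\PgcSp$ is the lax equalizer whose objects are families $X_k \in \Sp^{\B C_k}$, for $k \geq 1$, with $C_k$-equivariant maps $\varphi : X_k \to X_{pk}^{\tate C_p}$ for all $p$ and $k$. An object is \emph{connective} if every $X_k$ is connective, and \emph{uniformly bounded below} if some suspension of it is connective. The shift $\sh_n X$ has $(\sh_n X)_k = X_{nk}$, with the action and the maps $\varphi$ restricted to $C_k$.
\end{definition}

By \cite[Proposition II.1.5]{NS18}, the $\infty$-category $\PgcSp$ is stable and presentable, colimits and equivalences are detected degreewise, and
\begin{equation} \label{eq:map}
	\map_{\PgcSp}(A,X) \simeq \Eq\Big( \prod_{k} \map(A_k, X_k)^{\h C_k} \rightrightarrows \prod_{p,k} \map(A_k, X_{pk}^{\tate C_p})^{\h C_k} \Big).
\end{equation}
The two maps have components $f \mapsto \varphi \circ f_k$ and $f \mapsto f_{pk}^{\tate C_p} \circ \varphi$.

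Let $\Sph \in \PgcSp$ be the sphere with trivial action in every degree, with $\varphi$ given by the unit $\Sph \to \Sph^{\h C_p} \to \Sph^{\tate C_p}$. Then
\begin{equation} \label{eq:TR}
	\TR(X) := \map_{\PgcSp}(\Sph, X) \simeq \Eq\Big( \varphi, \can : \prod_{k} X_k^{\h C_k} \rightrightarrows \prod_{p,k} (X_{pk}^{\tate C_p})^{\h C_k} \Big).
\end{equation}
We write $\pr_n : \TR(X) \to X_n^{\h C_n}$ for the projection.

\subsection{Connectivity}
The next lemma is \cite[Lemma II.4.1]{NS18} for groups of prime power order and \cite[Lemma 3.13]{KMN23} in general. We prove it directly. The vanishing of the ring in the proof is a form of the Tate fixpoint lemma \cite[Lemma I.2.2]{NS18}, and its use for $\Z$-modules is known (cf.~\cite[\S7]{AMR21}).

\begin{lemma} \label{lem:tate}
Let $Y$ be a bounded below spectrum with an action of $G = C_m$. There is a fiber sequence
\[
	Y_{\h G} \to Y^{\h G} \xrightarrow{\can} \prod_{p \mid m} (Y^{\tate C_p})^{\h G/C_p}.
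\]
\end{lemma}

\begin{proof}
For $p \mid m$ and $Q = G/C_p$, the norm factors as $Y_{\h G} \to (Y_{\h C_p})^{\h Q} \to Y^{\h G}$. This gives a fiber sequence
\[
	(Y_{\h C_p})^{\tate Q} \to Y^{\tate G} \xrightarrow{c_p} (Y^{\tate C_p})^{\h Q},
\]
and we must show that $(c_p)_{p \mid m}$ is an equivalence. By exactness and the Postnikov tower, we may assume that $Y$ is discrete. Tate cohomology commutes with localization and is killed by the order of the group. Hence $Y^{\tate G} \simeq \prod_{p \mid m} (Y_{(p)})^{\tate G}$ and $Y^{\tate C_p} \simeq (Y_{(p)})^{\tate C_p}$. It thus suffices to show that $(Y_{\h C_p})^{\tate Q} = 0$ when $Y$ is a discrete module over $\Lambda[G]$, where $\Lambda = \Z_{(p)}$.

As the fiber of $\can$, the object $Y_{\h C_p}$ is a $\Lambda^{\h C_p}$-module in $\Sp^{\B Q}$. So $(Y_{\h C_p})^{\tate Q}$ is a module over the lower right corner of the square of rings
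\[
\begin{tikzcd}
	\Lambda^{\h Q} \arrow{r} \arrow{d} & \Lambda^{\h G} \arrow{d} \\
	\Lambda^{\tate Q} \arrow{r} & (\Lambda^{\h C_p})^{\tate Q}.
\end{tikzcd}
\]
A generator of $H^2(Q;\Z)$ becomes a unit in $\pi_*\Lambda^{\tate Q}$, by the periodicity of Tate cohomology. Its inflation to $H^2(G;\Z) = \Hom(G, \mathbb{Q}/\Z)$ is divisible by $p$. It therefore becomes nilpotent in $\pi_*\Lambda^{\h G}$, since a fixed power of $p$ kills $H^{>0}(G;\Lambda)$. So the lower right ring is zero.
\end{proof}

\begin{proposition} \label{prop:realization}
The functor $\TR : \PgcSp \to \Sp$ preserves connective objects and geometric realizations of connective objects.
\end{proposition}

\begin{proof}
Let $\TR_{[m]}(X)$ be the equalizer obtained from~\eqref{eq:TR} by keeping the factors with $k \leq m$ in the first product and those with $pk \leq m$ in the second. Then $\TR_{[0]}(X) = 0$ and $\TR(X) \simeq \varprojlim_m \TR_{[m]}(X)$. Suppose that $X$ is connective. By Lemma~\ref{lem:tate}, the fiber of $\TR_{[m]}(X) \to \TR_{[m-1]}(X)$ is the connective spectrum $(X_m)_{\h C_m}$. So the tower consists of connective spectra and $\pi_0$-surjections, and its limit is connective by the Milnor sequence.

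Now let $X_\bullet$ be a simplicial connective object. The $j$-skeleton of $|X_\bullet|$ is a finite colimit, so TR preserves it. The quotients of $|X_\bullet|$ and of $|\TR(X_\bullet)|$ by their $j$-skeleta are $(j+1)$-connective. By the first part, the cofiber of $|\TR(X_\bullet)| \to \TR(|X_\bullet|)$ is $(j+1)$-connective for all $j$, so it vanishes.
\end{proof}

\section{Quasifinitely genuine $\Z$-spectra} \label{sec:qfgen}
The aim of this section is to express geometric fixed points by a \v{C}ech nerve. We work with all additive Mackey functors, because their colimits are computed pointwise.

\subsection{Mackey functors}
A $\Z$-set is \emph{quasifinite} if its orbits are finite and only finitely many have any given size. The category $\QFin$ of such sets has pullbacks and finite coproducts, and the functors $(-)^{n\Z} : \QFin \to \Fin_{C_n}$ preserve both. The span $\infty$-category $\Span(\QFin)$ is semiadditive. Its mapping space $\Span(S,T)$ is the groupoid of diagrams $S \leftarrow V \to T$, which is an $\mathbb{E}_\infty$-monoid under disjoint union.

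\begin{definition}
Let $\Spa$ be the $\infty$-category of finite product preserving functors $E : \Span(\QFin) \to \Sp$, and write $E^{n\Z} = E(\Z/n)$. The stable subcategory $\Spq$ of \emph{quasifinitely genuine $\Z$-spectra} consists of those $E$ for which restriction to the orbits,
\[
	E(S) \to \prod_{O \in S/\Z} E(O),
\]
is an equivalence for every $S$. We call $E$ \emph{connective} if all its values are connective, and \emph{uniformly bounded below} if some suspension of it is connective. A map $f : S \to T$ in $\QFin$ induces a transfer $f_* : E(S) \to E(T)$.
\end{definition}

Let $\mathcal{A}$ be a small semiadditive $\infty$-category. The finite product preserving functors $\mathcal{A} \to \Sp$ form a presentable stable $\infty$-category with pointwise colimits. By the Yoneda lemma and \cite[Corollary 2.5]{GGN16}, evaluation at $S$ is corepresented by the group completion
\[
	y(S) = \Map_{\mathcal{A}}(S,-)^{\mathrm{gp}},
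\]
viewed as a functor to connective spectra. The objects $y(S)$ therefore generate under colimits and shifts. Restriction along a finite product preserving functor $u : \mathcal{A} \to \mathcal{A}'$ has a left adjoint. It sends $y(S)$ to $y(uS)$, and the unit at $y(S)$ is induced by the effect of $u$ on mapping spaces.

For $\mathcal{A} = \Span(\Fin_{C_n})$ we obtain the $\infty$-category $\Sp^{C_n}$ of genuine $C_n$-spectra. The underlying spectrum with $C_n$-action of such an object is its value on the free orbit.

\begin{construction}
Restriction along $(-)^{n\Z}$ defines $\infl_n : \Sp^{C_n} \to \Spa$. Let $\Phi_n$ be its left adjoint, and let $E^{\Phi n\Z} \in \Sp^{\B C_n}$ be the object underlying $\Phi_n E$. Since each $S^{n\Z}$ is a finite union of orbits, $\infl_n$ lands in $\Spq$. The restriction of $\Phi_n$ to $\Spq$ is therefore still left adjoint to $\infl_n$, so it is the geometric fixed point functor of \cite[Construction 4.20]{KMN23}.
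\end{construction}

\subsection{Geometric fixed points}

\begin{notation} \label{not:cech}
Fix $n \geq 1$. Let $U = \coprod_p \Z/pn \to \Z/n$ be the projection, and let $U_\bullet$ be its \v{C}ech nerve in $\QFin$. We have
\begin{equation} \label{eq:U}
	U^{n\Z} = \varnothing, \qquad \text{and} \qquad U^{k\Z} \to (\Z/n)^{k\Z} \text{ is surjective for } k \neq n.
\end{equation}
Indeed, the target is empty unless $n \mid k$, and a proper multiple of $n$ is divisible by some $pn$. For a functor $F$ from $\Span(\QFin)$ to a cocomplete stable $\infty$-category, we use the transfers to define
\[
	\Psi_n F = \cofib\big( |F(U_\bullet)| \to F(\Z/n) \big).
\]
If $F$ vanishes on every $S$ with $S^{n\Z} = \varnothing$, then $\Psi_n F = F(\Z/n)$.
\end{notation}

For finite groups, the comparison of such left adjoints with classical geometric fixed points is well known (cf.~\cite[Appendix A]{CMNN}, and \cite[\S6.5]{Bac22} for a motivic version). The following direct argument applies to quasifinite sets.

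\begin{proposition} \label{prop:cech}
For every $E \in \Spa$, the unit $E \to \infl_n \Phi_n E$ induces an equivalence
\[
	\Psi_n E \to \Psi_n(\infl_n \Phi_n E) = E^{\Phi n\Z}.
\]
In particular, $E^{\Phi n\Z}$ is connective if $E$ is.
\end{proposition}

\begin{proof}
Both sides preserve colimits in $E$, so we may take $E = y(S)$. Group completion preserves colimits, so it suffices to show that
\begin{equation} \label{eq:monoids}
	|\Span(S, U_\bullet)| \to \Span(S, \Z/n) \to \Map_{\Span(\Fin_{C_n})}(S^{n\Z}, \Z/n)
\end{equation}
is a cofiber sequence of $\mathbb{E}_\infty$-monoids.

The realization is computed in spaces, where colimits are universal. Hence the fiber of the first map over $S \leftarrow V \to \Z/n$ is the realization of $[j] \mapsto H^{j+1}$, where $H$ is the set of lifts of $V \to \Z/n$ to $U$. This is contractible if $H$ is nonempty, and empty otherwise. Applying~\eqref{eq:U} to each orbit of $V$, we see that a lift exists precisely when $V^{n\Z} = \varnothing$. So the first map is the inclusion of the submonoid $N$ of spans with $V^{n\Z} = \varnothing$.

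The decomposition $V = (V \setminus V^{n\Z}) \amalg V^{n\Z}$ gives $\Span(S,\Z/n) \simeq N \oplus N'$, where $N'$ consists of the spans with $V = V^{n\Z}$. The second map in~\eqref{eq:monoids} restricts to an equivalence on $N'$, which proves the claim.
\end{proof}

\begin{corollary}[Kaledin] \label{cor:conservative}
Let $E \in \Spq$ be uniformly bounded below. If $E^{\Phi n\Z} = 0$ for all $n$, then $E = 0$.
\end{corollary}

\begin{proof}
By shifting and induction, it suffices to show that $\pi_0 E = 0$ when $E$ is connective. By Proposition~\ref{prop:cech}, the transfer $\pi_0 E(\coprod_p \Z/pm) \to \pi_0 E(\Z/m)$ is then surjective for every $m$. Fix $n$ and put
\[
	S_j = \coprod_{(p_1, \dots, p_j)} \Z/np_1 \cdots p_j, \qquad S_0 = \Z/n.
\]
The projection $S_{j+1} \to S_j$ which forgets the last prime induces on $\pi_0 E$ a product of such surjections. So any $x_0 \in \pi_0 E(S_0)$ extends to a sequence $x_j \in \pi_0 E(S_j)$ compatible under transfer.

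An integer has finitely many ordered prime factorizations, so $T = \coprod_{j \geq 1} S_j$ is quasifinite. Let $x = (x_j)_{j \geq 1} \in \pi_0 E(T)$. The projections form a map $f : T \to S_0 \amalg T$ over $S_0$ with $f_* x = (x_0, x)$. Write $q : T \to S_0$ for the structure map. Transferring to $S_0$ gives $q_* x = x_0 + q_* x$, so $x_0 = 0$.
\end{proof}

\section{The geometric fixed points of TR} \label{sec:main}
In this section we prove Theorem~\ref{thm:A}. We first construct the adjunction and write every value of $\uTR(X)$ as TR of a polygonic spectrum. We then compute the counit.

\subsection{The adjunction}
Let $\Phi^{C_p} : \Sp^{C_{pk}} \to \Sp^{C_k}$ be left adjoint to restriction along $T \mapsto T^{C_p}$. We use two standard facts about genuine spectra for finite groups. Both express that $y(T)$ is the suspension spectrum of $T$ (cf.~\cite{Bar17}, \cite[Appendix A]{CMNN} and \cite[\S\S II.2 and II.4]{NS18}).
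\begin{enumerate}[label=(\alph*)]
	\item For $T \in \Fin_{C_k}$, the spectrum underlying $y(T)$ is $\Sigma^\infty_+ T$ with the permutation action. Once the action is forgotten, this functor of $T$ factors through $\Span(\Fin)^{\mathrm{op}}$, because a span from $T$ to the free orbit amounts to a finite set over $T$.
	\item For $Y \in \Sp^{C_{pk}}$, the map $Y^{C_p} \to Y^{\h C_p}$ induces a natural map $\gamma : \Phi^{C_p} Y \to Y^{\tate C_p}$ in $\Sp^{\B C_k}$. For $Y = y(T)$ it is the composite
	\[
		\Sigma^\infty_+ (T^{C_p}) \to (\Sigma^\infty_+ T)^{\h C_p} \xrightarrow{\can} (\Sigma^\infty_+ T)^{\tate C_p},
	\]
	since $\Sigma^\infty_+ (T^{C_p}) \to Y^{C_p} \to \Phi^{C_p} Y$ is the canonical equivalence.
\end{enumerate}

\begin{construction}
Composing left adjoints gives $\Phi_k \simeq \Phi^{C_p} \Phi_{pk}$. As in \cite[Construction 5.1]{KMN23}, we define a colimit preserving functor
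\[
	\LL : \Spa \to \PgcSp, \qquad (\LL E)_k = E^{\Phi k\Z},
\]
by taking $\varphi$ to be the map $\gamma$ of $\Phi_{pk} E$. Put $\Sph[S] = \LL y(S)$. Then $\Sph[S]_k = \Sigma^\infty_+ (S^{k\Z})$, and the maps $\varphi$ of $\Sph[S]$ are given by (b) with $T = S^{pk\Z}$.
\end{construction}

\begin{proposition} \label{prop:adjoint}
The functor $\LL : \Spq \to \PgcSp$ has a right adjoint, given by
\[
	\uTR(X)(S) = \map_{\PgcSp}(\Sph[S], X).
\]
There are natural equivalences $\uTR(X)^{n\Z} \simeq \TR(\sh_n X)$.
\end{proposition}

\begin{proof}
On $\Spa$, the functor $\LL$ has a right adjoint by presentability, and the Yoneda lemma gives the formula. The map $\bigoplus_{O \in S/\Z} \Sph[O] \to \Sph[S]$ is an equivalence in each degree. So the right adjoint lands in $\Spq$, and the adjunction restricts.

The subgroup $n\Z$ acts trivially on $\Z/n$, so $\sh_n \Sph[\Z/n] \simeq \bigoplus_{\Z/n} \Sph$ by (b). Applying $\sh_n$ and restricting to the summand of $0 \in \Z/n$ gives a map
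\[
	\map_{\PgcSp}(\Sph[\Z/n], X) \to \map_{\PgcSp}(\Sph, \sh_n X).
\]
We compare the two sides using~\eqref{eq:map}. In the source, the factors with $n \nmid k$ vanish. On the factors with $k = nm$, the map is the induction equivalence $\map(\Sigma^\infty_+ (C_{nm}/C_m), Y)^{\h C_{nm}} \simeq Y^{\h C_m}$, for $Y = X_{nm}$ or $Y = X_{pnm}^{\tate C_p}$.
\end{proof}

To use the \v{C}ech nerve, we need a description of $\uTR(X)(S)$ which is natural for transfers.

\begin{lemma} \label{lem:cotensor}
Let $X \in \PgcSp$. There is a functor $X\langle - \rangle : \Span(\QFin) \to \PgcSp$ with
\[
	X\langle S\rangle_k = \map(\Sph[S]_k, X_k),
\]
and an equivalence $\map_{\PgcSp}(\Sph[S], X) \simeq \TR(X\langle S\rangle)$ natural in $S$. It identifies evaluation in degree $n$ with $\pr_n$.
\end{lemma}

\begin{proof}
For $A \in \PgcSp$ and $Y \in \Sp^{\B C_{pk}}$, consider the natural $C_k$-equivariant map
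\[
	\theta : \map(A_{pk}, Y)^{\tate C_p} \to \map(A_{pk}^{\tate C_p}, Y^{\tate C_p}) \xrightarrow{\varphi^*} \map(A_k, Y^{\tate C_p}).
\]
The first arrow comes from evaluation and the lax monoidal structure. By the unitality of this structure and of $\can$, the composite $\theta \circ \can$ induces the map $f \mapsto f^{\tate C_p} \circ \varphi$ on homotopy fixed points for $C_k$.

We claim that $\theta$ is an equivalence for $A = \Sph[S]$. Put $T = S^{pk\Z}$. The target of $\theta$ is the finite product $\prod_{t \in T^{C_p}} Y^{\tate C_p}$. By (b), the component of $\theta$ at $t$ is obtained by applying $(-)^{\tate C_p}$ to evaluation at $t$. So the fiber of $\theta$ is $\map(\Sigma^\infty_+(T \setminus T^{C_p}), Y)^{\tate C_p}$. This vanishes because $T \setminus T^{C_p}$ is a finite free $C_p$-set.

Taking $A = \Sph[S]$, we define the structure maps of $X\langle S\rangle$, naturally in $S$, by
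\[
	\map(A_k, X_k) \xrightarrow{\varphi_*} \map(A_k, X_{pk}^{\tate C_p}) \xrightarrow{\theta^{-1}} \map(A_{pk}, X_{pk})^{\tate C_p}.
\]
The identity on the first product and $\theta$ on the second now identify the diagram~\eqref{eq:TR} for $X\langle S\rangle$ with the diagram~\eqref{eq:map}.
\end{proof}

\subsection{The equivalence}

\begin{theorem} \label{thm:main}
The functors $\LL$ and $\uTR$ preserve connective objects. They restrict to inverse equivalences between the uniformly bounded below objects of $\Spq$ and those of $\PgcSp$.
\end{theorem}

\begin{proof}
The functor $\LL$ preserves connective objects by Proposition~\ref{prop:cech}. Let $X \in \PgcSp$ be connective. Each $X\langle S\rangle_k$ is a finite sum of copies of $X_k$, so $E = \uTR(X)$ is connective by Lemma~\ref{lem:cotensor} and Proposition~\ref{prop:realization}.

We show that the counit $\varepsilon_n : E^{\Phi n\Z} \to X_n$ is an equivalence for each $n$. Consider the polygonic spectrum
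\[
	W = \Psi_n X\langle - \rangle = \cofib\big( |X\langle U_\bullet\rangle| \to X\langle \Z/n\rangle \big).
\]
By (a), the spectrum underlying $X\langle S\rangle_k$ is a functor of the finite set $S^{k\Z}$. The augmented \v{C}ech nerve of a surjection of finite sets is split, so every functor takes it to a colimit diagram \cite[Lemma 6.1.3.16]{Lur09}. Thus~\eqref{eq:U} gives
\[
	W_k = 0 \quad \text{for } k \neq n, \qquad W_n = \map(\Sigma^\infty_+ C_n, X_n).
\]
Since $C_n$ is a free $C_p$-set for $p \mid n$, all the Tate constructions $W_{pk}^{\tate C_p}$ vanish. By~\eqref{eq:TR}, the map $\pr_n : \TR(W) \to W_n^{\h C_n}$ is an equivalence.

It remains to relate this map to $\varepsilon_n$. Put $I(S) = X\langle S\rangle_n^{\h C_n}$, and let $\pi : E \to I$ be the transformation given by $\pr_n$. Naturality gives a commutative square
\[
\begin{tikzcd}
	\Psi_n E \arrow{r}{\Psi_n \pi} \arrow{d} & \Psi_n I \arrow{d} \\
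	\TR(W) \arrow{r}{\pr_n} & W_n^{\h C_n}.
\end{tikzcd}
\]
The left map is an equivalence by Proposition~\ref{prop:realization}, and the right map is one because $X\langle U_j\rangle_n = 0$ for all $j$. So $\Psi_n \pi$ is an equivalence.

The transformation $\pi$ sends a map $g : y(S) \to E$ to the degree $n$ part of its adjoint $\varepsilon \circ \LL g$. It therefore factors as
\[
	E \to \infl_n \Phi_n E \to I.
\]
Here the first map is the unit $g \mapsto \Phi_n g$, and the second passes to underlying spectra with $C_n$-action and composes with $\varepsilon_n$. The functor $\Psi_n$ inverts the first map by Proposition~\ref{prop:cech}. It takes the second map to its value at $\Z/n$, which is $\varepsilon_n$. Hence $\varepsilon_n$ is an equivalence. By shifting, the counit is an equivalence for every uniformly bounded below $X$.

Finally, let $E' \in \Spq$ be uniformly bounded below. Then so are $\LL E'$ and the cofiber of the unit $E' \to \uTR(\LL E')$. By the triangle identity, $\LL$ takes this cofiber to zero. It therefore vanishes by Corollary~\ref{cor:conservative}.
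\end{proof}

Proposition~\ref{prop:adjoint} and Theorem~\ref{thm:main} together prove Theorem~\ref{thm:A}.

\section{THH with coefficients} \label{sec:THH}
In this section we deduce Theorem~\ref{thm:B}. Its statement refers to the polygonic structure on $\THH(R,M)$ of \cite[\S6]{KMN23}. We recall that structure in a form which makes its behaviour under shifts visible.

\begin{construction}
For a group $G$, let $\Free(G)$ be the category of free $G$-sets with finitely many orbits, and put
\[
	\mathcal{D}_G = \Free(G) \times_{\Fin} \Sp^{\otimes}_{\mathrm{act}}.
\]
An object is a free $G$-set $T$ with a family of spectra $Y_t$ indexed by its orbits. A morphism is an equivariant map $T \to T'$ together with maps $\bigotimes_{t \mapsto t'} Y_t \to Y'_{t'}$. We call it a \emph{regrouping} if the latter maps are equivalences.

By \cite[Proposition III.3.6 and Corollary III.3.8]{NS18}, the Tate diagonal
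\[
	\bigotimes_{t \in K/C_p} Y_t \to \Big( \bigotimes_{t \in K} Y_t \Big)^{\tate C_p}
\]
is a $\B C_p$-equivariant natural transformation of functors of $(K,Y) \in \mathcal{D}_{C_p}$. For $(T,Y) \in \mathcal{D}_{\Z}$, apply it to $K = T/pk\Z$ with its $C_{pk}$-action. The $\B C_p$-equivariance makes the resulting map equivariant for $C_{pk}/C_p = C_k$. We obtain a functor
\[
	\mathrm{N} : \mathcal{D}_{\Z} \to \PgcSp, \qquad \mathrm{N}(T,Y)_k = \bigotimes_{t \in T/k\Z} Y_t.
\]
It inverts regroupings, as one checks degreewise. Let $\res_n : \mathcal{D}_{\Z} \to \mathcal{D}_{\Z}$ restrict the action to $n\Z \cong \Z$. Then $\sh_n \circ \mathrm{N} \simeq \mathrm{N} \circ \res_n$, since both are built from the same labelled sets $T/nk\Z$.

The cyclic bar construction of $(R,M)$ unrolls to a simplicial object $B_\bullet(R,M)$ of $\mathcal{D}_{\Z}$. In degree $q$ it is the two-sided infinite word with period $M R \cdots R$, with $q$ letters $R$, on which $\Z$ acts by translation. The face maps multiply adjacent letters in every period, and the degeneracies insert units. We set
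\[
	\THH(R,M) = |\mathrm{N} B_\bullet(R,M)| \in \PgcSp, \qquad \TR(R,M) = \TR(\THH(R,M)).
\]
In degree $k$ this is the cyclic bar construction on $k$ copies of $M$ placed around a circle, with the rotation action and with $\varphi$ induced by the Tate diagonal. This is the polygonic spectrum of \cite[Theorem 6.31]{KMN23}. In degree $1$ it is the usual spectrum $\THH(R,M)$.
\end{construction}

\begin{lemma} \label{lem:shift}
There is an equivalence of polygonic spectra $\sh_n \THH(R,M) \simeq \THH(R, M^{\otimes_R n})$.
\end{lemma}

\begin{proof}
The bimodule $M^{\otimes_R n}$ is the realization of the diagonal of the iterated bar construction,
\[
	P_q = M \otimes R^{\otimes q} \otimes M \otimes \cdots \otimes R^{\otimes q} \otimes M,
\]
with $n$ factors $M$. A period of $\res_n B_q(R,M)$ contains $n$ letters $M$. Collapse the interval from the first of these to the last into a single letter $P_q$. This collapse commutes with faces and degeneracies, so it defines a regrouping $\res_n B_q(R,M) \to B_q(R,P_q)$ natural in $[q]$. Since $\Delta^{\mathrm{op}}$ is sifted and $\mathrm{N} B_q(R,-)$ preserves sifted colimits, we get
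\[
	\sh_n \THH(R,M) \simeq \colim_{[q]} \mathrm{N} B_q(R,P_q) \simeq \colim_{[q],[r]} \mathrm{N} B_q(R,P_r) \simeq \THH(R, M^{\otimes_R n}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X = \THH(R,M)$ and put $\uTR(R,M) = \uTR(X)$. By Proposition~\ref{prop:adjoint} and Lemma~\ref{lem:shift},
\[
	\uTR(R,M)^{n\Z} \simeq \TR(\sh_n X) \simeq \TR(R, M^{\otimes_R n}).
\]
If $R$ and $M$ are connective, then each $X_k$ is a realization of tensor products of connective spectra, so $X$ is connective. Theorem~\ref{thm:main} gives $\uTR(R,M)^{\Phi n\Z} \simeq X_n$, and Lemma~\ref{lem:shift} in degree $1$ identifies $X_n$ with the spectrum $\THH(R, M^{\otimes_R n})$.
\end{proof}

\end{document}
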